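\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\nn}{\mathbf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}

\title{Disjoint Close Divisors of Typical Integers:\\
The Normal Order and a Limit Law}
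\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $n\geq1$, let $M(n)$ be the largest $m$ for which $n$ has a squarefree divisor $d_1d_1'\cdots d_md_m'$ with $d_j<d_j'\leq2d_j$ for every $j$. Maier and Tenenbaum proved Erd\H{o}s's conjecture that $M(n)\geq1$ for almost all $n$, and their lower bounds for Hooley's function $\Delta(n)$ come from finding many such pairs. In this paper, we determine $M(n)$ up to a bounded error. With
\[
\Lambda=1+\frac1{\log2-\log(\ee-1)}=7.5866\ldots,
\]
the difference $M(n)-\log\log\log n/\log\Lambda$ is bounded in probability and obeys a limit law. It follows that the largest multiplicative Hilbert cube of divisors in a dyadic interval typically has order $(\log\log n)^{0.342\ldots}$, which is smaller than $\Delta(n)$ by a power of $\log\log n$. We also find the threshold for $m$ disjoint pairs in a window of relative length $\delta\to0$, uniformly in $m$ and in $\delta\geq1/\log n$.
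\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Erd\H{o}s \cite{Erdos} conjectured that almost every integer has two divisors within a factor $2$ of each other, and Maier and Tenenbaum \cite{MT84} proved it. Quantitative forms of this question lead to Hooley's function \cite{Hooley}
\[
\Delta(n)=\max_{u\in\R}\#\{d\mid n:\ u<\log d\leq u+1\}.
\]
The classical theory is presented in \cite{HT}. Here we study the clusters of divisors that are products of close pairs with no prime factor in common.

\subsection{Close divisors and Hilbert cubes}

Let $\alpha_k$ be the supremum of those $a$ for which almost all $n$ have $k$ divisors in an interval of relative length $(\log n)^{-a}$. ``Almost all'' always refers to natural density. It is known that $\alpha_2=\log3-1$ \cite{EH,MT84}. Ford, Green and Koukoulopoulos \cite{FGK} introduced a threshold $\beta_k$ for equal subset sums in a logarithmic random set, with
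\[
\beta_2=1-\frac1{\log3}.
\]
Their conjecture $\alpha_k=\beta_k/(1-\beta_k)$ was proved by Mao and Song \cite{MS} and by Hou and Zhao \cite{HZ}. These theorems concern a fixed $k$, and they identify the threshold without evaluating it.

When the number of divisors grows with $n$, the published upper and lower bounds have different exponents. For almost all $n$,
\begin{equation}\label{eq:Delta}
(\log\log n)^{0.3533}\leq\Delta(n)\leq(\log\log n)^{0.6103},
\end{equation}
by \cite{FGK} and by de la Bret\`eche and Tenenbaum \cite{BT}, respectively.

The earlier lower bounds for $\Delta(n)$ used the following quantities. For $0<\delta\leq1$, consider squarefree divisors
\[
d_1d_1'\cdots d_md_m'\mid n,\qquad d_j<d_j'\quad(1\leq j\leq m).
\]
Let $M(n;\delta)$ be the largest $m$ for which one can have $\log(d_j'/d_j)\leq\delta$ for every $j$. Let $H(n;\delta)$ be the largest $m$ for which one can have $\sum_j\log(d_j'/d_j)\leq\delta$. Put
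\[
M(n)=M(n;\log2),\qquad H(n)=H(n;\log2).
\]
Clearly $H(n;\delta)\leq M(n;\delta)$.

A \emph{multiplicative Hilbert cube} of dimension $m$ is a set of $2^m$ distinct numbers $d\prod_jr_j^{e_j}$, $e_j\in\{0,1\}$. If all of them are squarefree integers, then no prime occurs in two of the $r_j$. So $H(n)$ is the largest dimension of a cube of squarefree divisors of $n$ in an interval $[y,2y]$, and $\Delta(n)\geq2^{H(n)}$. Allowing arbitrary divisors increases this dimension by at most $\sum_{p^2\mid n}v_p(n)$, which has bounded mean.

Maier and Tenenbaum \cite{MT84,MT09} constructed such cubes. Their best construction gives
\begin{equation}\label{eq:MT}
H(n)\geq(1-o(1))\frac{\log\log\log n}{\log\Lambda_0},
\qquad
\Lambda_0=\frac{1-1/\log27}{1-1/\log3}=7.76\ldots,
\end{equation}
for almost all $n$. They conjectured that the resulting exponent $0.338\ldots$ for $\Delta(n)$ is optimal. This was disproved in \cite{FGK}, using clusters that are not cubes. Define
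\begin{equation}\label{eq:constants}
\theta=\log\frac2{\ee-1}=0.15182\ldots,\qquad
\Lambda=1+\frac1\theta=7.5866\ldots.
\end{equation}
Our first result determines both $H(n)$ and $M(n)$ up to a bounded error.

\begin{theorem}\label{thm:main}
Let $\xi(n)\to\infty$. For almost all $n$, we have
\[
\frac{\log\log\log n}{\log\Lambda}-\xi(n)
\leq H(n)\leq M(n)\leq
\frac{\log\log\log n}{\log\Lambda}+\xi(n).
\]
\end{theorem}

Since $\log2/\log\Lambda=0.342\ldots$, comparison with \eqref{eq:Delta} shows that every cube is smaller than the largest cluster by a power of $\log\log n$. No improvement of the product construction can therefore reach the bound of \cite{FGK}.

\subsection{The limit law and the thresholds}

The bounded error in Theorem~\ref{thm:main} is described by a single random variable. Throughout the paper we write $T=\log\log x$.

\begin{theorem}\label{thm:law}
There is a random variable $W$ with values in $(0,\infty)$ and unbounded support such that, for each fixed $\eps>0$ and uniformly in $m\geq1$,
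\[
\Pp\Bigl(W\leq\frac{(1-\eps)T}{\Lambda^m}\Bigr)-o(1)
\leq\frac{\#\{n\leq x:M(n)\geq m\}}x
\leq\Pp\Bigl(W\leq\frac{(1+\eps)T}{\Lambda^m}\Bigr)+o(1)
\]
as $x\to\infty$.
\end{theorem}

Thus $M(n)$ behaves like the integer part of $\log(T/W)/\log\Lambda$. As $W$ is unbounded, the function $\xi$ in Theorem~\ref{thm:main} cannot be replaced by a constant. When the window shrinks, the threshold becomes deterministic.

\begin{theorem}\label{thm:shrinking}
Fix $\eps>0$. Let $\delta=\ee^{-K}$, where $K=K(x)\to\infty$ and $K\leq T$, and let $m=m(x)\geq1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\beta_2(T+K)\geq(1+\eps)\Lambda^{m-1}K$, then $H(n;\delta)\geq m$ for all but $o(x)$ integers $n\leq x$.
\item If $\beta_2(T+K)\leq(1-\eps)\Lambda^{m-1}K$, then $M(n;\delta)<m$ for all but $o(x)$ integers $n\leq x$.
\end{enumerate}
\end{theorem}

Taking $K=aT+O(1)$ gives the analogue of $\alpha_k$ for cubes in closed form.

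\begin{corollary}\label{cor:exponents}
Fix $m\geq1$ and $a>0$, and put $a_m=\beta_2/(\Lambda^{m-1}-\beta_2)$. The integers $n$ having an $m$-dimensional cube of squarefree divisors in an interval of relative length $(\log n)^{-a}$ have density $1$ if $a<a_m$, and density $0$ if $a>a_m$.
\end{corollary}

We do not determine the normal order of $\Delta(n)$ or the numbers $\alpha_k$ for $k\geq3$. The theorems above settle the corresponding questions for product configurations only.

The constant $1/\Lambda$ is not new. It appears in the appendix of \cite{FGK} on Maier--Tenenbaum flags, where the entropy problem is optimized over those flags with a fixed number of steps. What is new is the treatment of an unbounded number of steps, with matching bounds, a bounded error and a limit law.

We borrow the use of the largest prime as a pivot from \cite[Section~4]{FGK}. The second-moment argument with repeated trials goes back to \cite{MT84}, and the reuse of leftover primes to \cite{MT09}. The proof adds two ingredients. The first is a potential that grows by a factor almost $\Lambda$ along every family of disjoint pairs. The second is an application of Plotkin's bound \cite{Plotkin} to all sparse sets of prime factors at once. It lets us restart the construction from an extremal family, which is how the limit $W$ is obtained.

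The sections are arranged as follows. Section~\ref{sec:setup} fixes the notation and the random model. Section~\ref{sec:entropy} proves the entropy inequalities behind the upper bounds, and Section~\ref{sec:construction} gives the construction. Section~\ref{sec:limit} combines the two in the model. The three theorems are deduced in Section~\ref{sec:proof}.

\section{Arithmetic setup and preliminaries}\label{sec:setup}

We always write $K=\log(1/\delta)$ and work in one of two regimes. In the \emph{fixed regime}, $\delta=\log2$. In the \emph{shrinking regime}, $K=K(x)\to\infty$ and $K\leq T$. Implied constants are absolute unless a dependence is indicated.

\subsection{Levels, relations and packings}

The \emph{level} of a prime $p$ is $\max\{1,\lceil\log\log p\rceil\}$. A prime of level $t$ satisfies $\ee^t/4\leq\log p\leq\ee^t$. For a set $B$ of primes, let $B_{\leq t}$ and $B_{>t}$ be its subsets of level at most $t$ and greater than $t$. Put $N_B(t)=\#B_{\leq t}$. A \emph{signed sum} of a finite set $B$ is a sum $\sum_{p\in B}\epsilon_p\log p$ with $\epsilon_p\in\{-1,0,1\}$.

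\begin{definition}
A \emph{$\delta$-relation} is a nonempty finite set $R$ of primes, with signs $\epsilon_p=\pm1$, whose \emph{value} $|\sum_{p\in R}\epsilon_p\log p|$ is at most $\delta$. Its level is that of its largest prime. A \emph{packing} of length $l$ is a sequence $R_1,\ldots,R_l$ of disjoint $\delta$-relations, listed in increasing order of their largest primes.
\end{definition}

Thus $M(n;\delta)$ is the greatest length of a packing among the prime factors of $n$. Given a packing, let $t_j$ be the level of $R_j$ and let $u_j=\#R_j$. For $j\geq0$, define
\begin{equation}\label{eq:potential}
\begin{aligned}
U_j&=u_1+\cdots+u_j,& V_j&=U_j+K,\\
\Phi_j&=\theta K+V_0+\cdots+V_j,& D_j&=\theta V_j-\Phi_{j-1},
\end{aligned}
\end{equation}
where $\Phi_{-1}=\theta K$. Then $D_0=0$ and $\Phi_0=\Lambda\theta K$. For $j\geq1$,
\begin{equation}\label{eq:recursions}
D_j=D_{j-1}+\theta u_j-V_{j-1},\qquad
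\Phi_j=\Lambda\Phi_{j-1}+D_j/\theta.
\end{equation}

\subsection{Prime estimates and the random model}

We need three standard estimates, for which see \cite{MV}. By Mertens' theorem,
\begin{equation}\label{eq:mertens}
\sum_{p\text{ of level }t}\frac1p=1+O(\ee^{-t}).
\end{equation}
Let $0<\omega\leq1$ and $y\geq\max\{\frac12,\frac32\log(1/\omega)\}$. For every interval $I$ of length at most $2\omega$, the Brun--Titchmarsh inequality gives
\begin{equation}\label{eq:BT}
\sum_{\log p\in I,\ \log p\geq y}\frac1p\ll\frac\omega y.
\end{equation}
If $t$ is large and $I\subseteq(\ee^{t-1},\ee^t]$ is an interval of length $\omega\in[\ee^{-t},1]$, the prime number theorem with its classical error term gives
\begin{equation}\label{eq:PNT}
\sum_{\log p\in I}\frac1p\gg\omega\ee^{-t}.
\end{equation}

Let $\A$ be the random set containing each prime $p$ independently with probability $1/p$. By \eqref{eq:mertens}, Chernoff's bound and the Borel--Cantelli lemma, almost surely
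\begin{equation}\label{eq:regular}
|N_\A(t)-t|\leq t^{2/3}\qquad\text{for all large }t.
\end{equation}
As in \cite{HZ}, it is convenient to view $\A\cap[2,y]$ as the set of prime factors of a random $y$-smooth integer with law
\begin{equation}\label{eq:harmonic}
\Pp(n)=\frac1n\prod_{p\leq y}\Bigl(1-\frac1p\Bigr).
\end{equation}

Let $\nn$ be uniform on the positive integers up to $x$. We use the Kubilius model in the form proved in \cite{Tenenbaum}. For $2\leq y=x^{1/u}\leq x$,
\begin{equation}\label{eq:kubilius}
d_{\mathrm{TV}}\bigl(\{p\leq y:p\mid\nn\},\ \A\cap[2,y]\bigr)\ll u^{-u}+x^{-1/2}.
\end{equation}

For the upper bounds, $\B$ denotes one of two random sets. In the \emph{model case}, $\B=\A$ and the regime is fixed. In the \emph{integer case}, $\B$ is the set of prime factors of $\nn$, in either regime. For $Z\geq3$, let $\cR_Z$ be the event that the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
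\item $N_\B(t)\leq t+t^{2/3}+Z$ for all $t\geq0$.
\item The largest prime $q$ of every $\delta$-relation in $\B$ satisfies $\log q\geq\frac32K$.
\item In the integer case, $\nn>x/Z$ and the largest prime factor of $\nn$ exceeds $x^{1/Z}$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
We have $\Pp(\cR_Z)\to1$ when first $x\to\infty$ and then $Z\to\infty$.
\end{lemma}

\begin{proof}
In the model case, (R1) follows from \eqref{eq:regular}. In the integer case, use also \eqref{eq:kubilius} with $u=Z/2$, noting that at most $Z/2$ prime factors exceed $x^{2/Z}$.

The logarithm of the $y$-smooth part of $\nn$ has mean $O(\log y)$. By Markov's inequality, (R3) fails with probability $O(1/Z)+o(1)$.

Condition (R2) is automatic in the fixed regime, because $\frac32K<\log2$. In the shrinking regime we argue as in \cite{HZ,MS}. With probability $1-O(1/K)$, the $\ee^{3K/2}$-smooth part of $\nn$ is at most $\ee^{K^2}$. If (R2) then fails, there are $d\leq\ee^{K^2}$ and $d<d'\leq\ee^\delta d$ with $dd'\mid\nn$. Each $d$ admits at most $2\delta d$ integers $d'$. So this has probability at most
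\[
\sum_{d\leq\ee^{K^2}}\frac{2\delta}d\ll\delta K^2=o(1).\qedhere
\]
\end{proof}

\section{Entropy inequalities for packings}\label{sec:entropy}

\subsection{The first-moment estimate}

A relation of level $t$ is an event of probability about $\delta\ee^{-t}$. We balance this against the number of ways to choose its primes, giving each chosen prime a weight $\lambda$. For $\lambda=\ee^{-\theta}$ we have $1+2\lambda=\ee$, and the levels cancel from the resulting inequality. The next proposition records this inequality and three variants.

\begin{proposition}\label{prop:entropy}
There are an absolute constant $C$ and, for $x$ large in terms of $Z$, an event $\cG_Z\subseteq\cR_Z$ with $\Pp(\cR_Z\setminus\cG_Z)\ll\ee^{-Z}$, having the following property. On $\cG_Z$, every packing $R_1,\ldots,R_l$ in $\B$ satisfies, with $E=Cl(l+t_l^{2/3}+Z)$,
\begin{align}
D_l&\geq-E,\label{eq:a}\\
t_l&\leq4V_l+13E,\label{eq:b}\\
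\beta_2(t_l+K)&\geq(\Phi_{l-2}-E)/\theta.\label{eq:c}
\end{align}
Moreover, $S=\B_{\leq t_l}\setminus(R_1\cup\cdots\cup R_l)$ satisfies
\begin{equation}\label{eq:d}
N_S(r)\leq0.39N_\B(r)+8(D_l+E)\qquad(0\leq r\leq t_l).
\end{equation}
\end{proposition}

\begin{proof}
Consider a packing and an integer $r\in[0,t_l]$. Let $a'$ be the number of primes in $\B_{\leq r}\setminus(R_1\cup\cdots\cup R_{l-1})$, and put $u'=N_{R_l}(r)$. The list
\[
(l;\ t_1,\ldots,t_l;\ u_1,\ldots,u_l;\ r,a',u')
\]
is called the \emph{type}. Write $E_0=l(l+t_l^{2/3}+Z)$. For $\lambda,\lambda'\in\{3/4,\ee^{-\theta},1\}$, define
\[
Q=D_{l-1}+(t_l-U_{l-1})\log(1+2\lambda)-u_l\log\lambda-t_l-K
+a'\log\frac{1+2\lambda'}{1+2\lambda}+u'\log\frac\lambda{\lambda'}.
\]

\begin{claim}\label{clm:type}
The probability that $\cR_Z$ holds and a given type occurs is at most $\exp(Q+O(E_0))$.
\end{claim}

\begin{proof}[Proof of the claim]
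We begin with the model case, using \eqref{eq:harmonic} with $y=\exp(\ee^{t_l})$. Let $q_j$ be the largest prime of $R_j$, which we call a pivot, and write $n=n_0q_1\cdots q_l$.

Fix $n_0$, all the signs, and the sets $R_j\setminus\{q_j\}$. These sets consist of prime factors of $n_0$. Each $\log q_j$ is then confined to an interval of length $2\delta$. By (R2) and \eqref{eq:BT}, the sum of $1/(q_1\cdots q_l)$ is at most
\begin{equation}\label{eq:pivots}
\ee^{O(l)}\prod_{j\leq l}\ee^{-t_j-K}.
\end{equation}

We next count the signed sets for a fixed $n_0$. Suppose that a set of $a$ elements has a specified subset of $a'$ elements. The number of signed subsets with $u$ elements, of which $u'$ lie in the specified subset, is at most
\begin{equation}\label{eq:tilt}
(1+2\lambda)^a\lambda^{-u}
\Bigl(\frac{1+2\lambda'}{1+2\lambda}\Bigr)^{a'}
\Bigl(\frac\lambda{\lambda'}\Bigr)^{u'}.
\end{equation}
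This follows by expanding $(1+2\lambda)^{a-a'}(1+2\lambda')^{a'}$. We choose the sets in the order $j=1,\ldots,l$. By (R1), the number of primes available at step $j$ is at most
\[
t_j-U_{j-1}+O(l+t_l^{2/3}+Z).
\]
Removing the pivots changes the other parameters in \eqref{eq:tilt} by $O(l)$. Apply \eqref{eq:tilt} with both weights equal to $\ee^{-\theta}$ when $j<l$, and with the weights $\lambda,\lambda'$ when $j=l$. By \eqref{eq:recursions},
\[
\sum_{j<l}\bigl((t_j-U_{j-1})+\theta u_j-t_j-K\bigr)=D_{l-1}.
\]
Hence the number of choices, multiplied by \eqref{eq:pivots}, is at most $\exp(Q+O(E_0))$. The sum over $n_0$ of the weights \eqref{eq:harmonic} is at most $1$. This proves the claim in the model case.

In the integer case, each $n\leq x$ has probability $O(1/n)$. Let $P$ be its largest prime factor. There are two possibilities.

Suppose that $P$ lies in no $R_j$. Write $n=n_0q_1\cdots q_lP$. When everything else is fixed, (R3) confines $\log P$ to an interval of length $\log Z$, with $\log P\geq(\log x)/Z$. By \eqref{eq:BT}, the sum of $1/P$ is $O(Z^2/\log x)$.

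Otherwise $P=q_l$. Let $q$ be the largest prime of $R_l$ whose sign is opposite to that of $P$. The primes with this sign have logarithms summing to at least $\log P-1$. So (R1) and (R3) give
\[
\log q\gg\frac{\log x}{Z(t_l+Z)}.
\]
Write $n=n_0q_1\cdots q_{l-1}qP$, and fix everything except $q$ and $P$. The relation $R_l$ determines $\log P-\log q$ to within $1$, and (R3) determines $\log P+\log q$ to within $\log Z$. Thus $\log q$ lies in an interval of length $O(\log Z)$, over which the sum of $1/q$ is $O(Z^2(t_l+Z)/\log x)$. For each $q$, the sum of $1/P$ is $O(\ee^{-t_l-K})$, as before.

In both cases, \eqref{eq:pivots} acquires an extra factor $\ee^{O(E_0)}/\log x$. The count of signed sets is unchanged, and $\sum_{n_0\leq x}1/n_0\ll\log x$. This proves the claim.
\end{proof}

For given $l$ and $t_l$, there are $\ee^{O(E_0)}$ types compatible with (R1). Let $\cG_Z$ be the event that $\cR_Z$ holds and that $Q\geq-CE_0$ for every type that occurs and all $\lambda,\lambda'$. If $C$ is large, Claim~\ref{clm:type} gives
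\[
\Pp(\cR_Z\setminus\cG_Z)\leq\sum_{l,t\geq1}\exp\bigl(-l(l+t^{2/3}+Z)\bigr)\ll\ee^{-Z}.
\]

It remains to specialize the inequality $Q\geq-E$. For $\lambda=\lambda'=\ee^{-\theta}$ we have $Q=D_l$, which gives \eqref{eq:a}.

For $\lambda=\lambda'=3/4$, using $D_{l-1}\leq\theta V_{l-1}$, we obtain
\[
\bigl(1-\log\tfrac52\bigr)t_l\leq\theta V_{l-1}+u_l\log\tfrac43+E\leq0.29V_l+E.
\]
Since $1-\log\frac52=0.0837\ldots$, this gives \eqref{eq:b}.

For $\lambda=\lambda'=1$, we obtain
\[
(t_l+K)(\log3-1)\geq V_{l-1}\log3-D_{l-1}-E
=\frac{\log3}\theta\Phi_{l-2}+\Bigl(\frac{\log3}\theta-1\Bigr)D_{l-1}-E.
\]
We have $D_{l-1}\geq-E$, by \eqref{eq:a} for the first $l-1$ relations. Division by $\log3$ now gives \eqref{eq:c}.

Finally, $\lambda=\ee^{-\theta}$ and $\lambda'=3/4$ give
\[
\bigl(\log\tfrac43-\theta\bigr)u'\geq\bigl(1-\log\tfrac52\bigr)a'-(D_l+E).
\]
Since $\log\frac43-\theta=0.1358\ldots$ and $D_l+E\geq0$, we have $u'\geq0.61a'-8(D_l+E)$. Now $N_S(r)=a'-u'$ and $a'\leq N_\B(r)$, so \eqref{eq:d} follows.
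\end{proof}

\subsection{Geometric growth of the potential}

By \eqref{eq:recursions} and \eqref{eq:a}, the ratio $\Phi_l/\Lambda^l$ is almost increasing. The following lemma makes this precise.

\begin{lemma}\label{lem:growth}
On $\cG_Z$, every packing of length $l$ in $\B$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0\leq i\leq l$ and $\Phi_i\geq2^iX$, with $X$ large in terms of $Z$, then
\[
\Phi_l\geq\bigl(1-O_Z(X^{-1/3})\bigr)\Lambda^{l-i}\Phi_i.
\]
\item In the fixed regime, $\Phi_l\gg_Z\Lambda^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:entropy} to the first $j\geq1$ relations. By \eqref{eq:b},
\begin{equation}\label{eq:level-bound}
t_j\ll_ZV_j+j^3.
\end{equation}
The corresponding error $E$ is therefore $O_Z(j^3\Phi_j^{2/3})$. Hence \eqref{eq:recursions} and \eqref{eq:a} give
\[
\Phi_j\geq\frac{\Lambda\Phi_{j-1}}{1+C_Zj^3\Phi_j^{-1/3}}.
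\]
If $\Phi_{j-1}\geq2^{j-1}X$, then $\Phi_j\geq\Phi_{j-1}$ shows that the denominator is $1+O_Z(j^32^{-j/3}X^{-1/3})$. For large $X$ it is at most $2$, so $\Phi_j\geq2^jX$. Induction on $j>i$ proves (i), because $\sum_jj^32^{-j/3}$ converges.

For (ii), condition (R1) gives $i\leq t_i+t_i^{2/3}+Z$. Applying \eqref{eq:level-bound} to the packing consisting of $R_i$ alone gives $u_i\gg_Zt_i$. So there is $i_0=i_0(Z)$ such that, whenever $l\geq i_0$, the integer $u_{i_0}$ is large enough for (i) to apply to the packing $R_{i_0},\ldots,R_l$ from its first term. The potential of that packing is $\gg_Z\Lambda^l$, and it is at most $\Phi_l$. For $l<i_0$, the bound $\Phi_l\geq1$ suffices.
\end{proof}

\section{Thin sets and the construction of relations}\label{sec:construction}

In this section we work in the set $\A$, with any $0<\delta\leq1$. All estimates are uniform in $\delta$.

\subsection{Signed sums of thin sets}

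The primes left over by a packing depend on $\A$ in a complicated way. We avoid studying their distribution by proving one estimate for all sufficiently sparse subsets of $\A$.

\begin{definition}
A finite set $S$ of primes is \emph{thin} if $N_S(t)\leq0.4t$ for all $t\geq0$. Its \emph{multiplicity} $\mu(S)$ is the largest number of vectors in $\{-1,0,1\}^S$ whose signed sums lie in one interval of length $2$.
\end{definition}

If $N_S(t)\leq0.4t+Y$ for all $t$, then deleting $\lceil Y\rceil$ primes of lowest level makes $S$ thin.

\begin{lemma}\label{lem:thin}
There is an almost surely finite random variable $V^*$ with the following property. If $V\geq V^*$, then every thin set $S\subseteq\A_{\leq2V}$ satisfies $\mu(S)\leq\ee^{\sqrt V}$.
\end{lemma}

\begin{proof}
Consider nonzero, finitely supported vectors $(c_p)_{p\in\A}$ with
\begin{equation}\label{eq:two-relation}
c_p\in\{0,\pm1,\pm2\},\qquad\Bigl|\sum_pc_p\log p\Bigr|\leq2.
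\end{equation}
Call such a vector \emph{short} if its largest prime has level $t$ and its support has at most $0.28t$ elements.

Suppose that $N_\A(t)\leq1.01t$. With the largest prime removed, the number of choices for a short vector is at most
\[
4\sum_{u\leq0.28t}\binom{\lfloor1.01t\rfloor}u4^u
\leq4\cdot10^{0.28t}\cdot1.4^{1.01t}\leq4\ee^{0.985t}.
\]
By \eqref{eq:BT}, summing over the largest prime contributes $O(\ee^{-t})$, as in Claim~\ref{clm:type}. So the probability that $N_\A(t)\leq1.01t$ and a short vector of level $t$ exists is $O(\ee^{-0.015t})$. By \eqref{eq:regular} and the Borel--Cantelli lemma, there is almost surely a $t_0$ such that no short vector has level at least $t_0$.

Let $S\subseteq\A_{\leq2V}$ be thin, and consider the vectors in $\{-1,0,1\}^S$ whose sums lie in a given interval of length $2$. Let $t$ be real with $0.99t\geq t_0$. Suppose that $k$ of these vectors agree at all levels above $t$, and have distinct restrictions to the levels in $(0.99t,t]$.

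The difference of any two of them satisfies \eqref{eq:two-relation} and is not short. So they differ in more than $0.277t$ coordinates. On the other hand, disagreements occur in at most $0.4t$ coordinates, and at most $k^2/3$ pairs disagree in any one coordinate. Therefore
\[
0.277t\binom k2\leq0.4t\cdot\frac{k^2}3,
\]
which gives $k\leq27$.

Apply this successively with $t=2V(0.99)^j$, $j=0,1,\ldots$, for as long as $0.99t\geq t_0$. There are $O(\log V)$ steps, and at most $t_0$ coordinates remain at the end. Hence $\mu(S)\leq3^{t_0}V^{O(1)}$, which is at most $\ee^{\sqrt V}$ when $V$ is large in terms of $t_0$.
\end{proof}

\subsection{Adding one relation}

The new relation will leave a proportion $\rho$ of the available primes unused. The entropy per available prime is then
\[
h(\rho)=\rho\log\frac1\rho+(1-\rho)\log\frac2{1-\rho}.
\]
We need the two values $\rho=1/3$ and $\rho=1/\ee$. Since $h(1/3)=\log3$ and $h(1/\ee)=1+(1-1/\ee)\theta$, we have
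\begin{equation}\label{eq:ratios}
\frac{h(1/3)}{h(1/3)-1}=\frac1{\beta_2},\qquad
\frac{h(1/\ee)-1/\ee}{h(1/\ee)-1}=\Lambda.
\end{equation}
In both cases $11<h/(h-1)<12$.

\begin{proposition}\label{prop:extension}
Let $\rho\in\{1/3,1/\ee\}$ and $h=h(\rho)$. Let $\tau\geq0$ be an integer, and let $S$ be a fixed thin set of primes of level at most $\tau$. Suppose that $V=\tau+K-\#S$ is large and that $\mu(S)\leq\ee^{\sqrt V}$. Then there is an integer $\tau'>\tau$ with
\[
\tau'+K=\frac h{h-1}V+O(V^{2/3})
\]
for which the following holds with probability $1-O(V^{-1/60})$. The set $S\cup(\A_{\leq\tau'})_{>\tau}$ contains a $(\delta/V)$-relation $R$ of level greater than $\tau$, and a thin set $S'$ disjoint from $R$, such that
\begin{equation}\label{eq:new-deficiency}
\tau'+K-\#S'=\frac{h-\rho}{h-1}V+O(V^{2/3}).
\end{equation}
The event in question depends only on $(\A_{\leq\tau'})_{>\tau}$.
\end{proposition}

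\begin{proof}
As $S$ is thin, $V\geq0.6\tau+K$. Put
\[
\omega=\frac\delta V,\qquad b=\lceil\sqrt V\rceil,\qquad
\tau_1=\tau+b,\qquad t=\Bigl\lceil\frac h{h-1}V-K\Bigr\rceil.
\]
Then $\omega\geq\ee^{-2V}$, $\tau_1\leq2V$ and $10V\leq t\leq13V$.

We use only the primes of $S$ and those of level above $\tau_1$, which we call \emph{new}. We may replace $\A_{>\tau_1}$ by a Poisson process on these primes with intensity $1/p$. The total variation distance is at most the sum of $p^{-2}$ over them, which is negligible. Given the number of new primes at each level, they are then independent. By \eqref{eq:mertens} and \eqref{eq:BT}, a new prime of level $s$ satisfies
\begin{equation}\label{eq:smooth}
\Pp(\log p\in I)\ll\omega\ee^{-s}
\end{equation}
for every interval $I$ of length at most $2\omega$.

By Kolmogorov's inequality, with probability $1-O(V^{-1/3})$, the number of new primes of level at most $r$ is within $V^{2/3}$ of $r-\tau_1$ for every integer $r\in[\tau_1,t]$. Condition on the numbers of primes at these levels, and suppose that this holds.

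List the primes of $S$ in increasing order, followed by the new primes of level at most $t$, one level at a time. The length of the list is
\begin{equation}\label{eq:length}
a=t+K-V+O(V^{2/3})=\frac V{h-1}+O(V^{2/3}).
\end{equation}
Cut the list into consecutive blocks of length $b$. Let $\cF$ consist of the vectors in $\{-1,0,1\}^a$ that have exactly $\lfloor\rho b\rfloor$ zeros in each complete block and vanish on the final incomplete block. Write $\Sigma(\epsilon)$ for the signed sum corresponding to $\epsilon\in\cF$.

Divide $\R$ into cells of length $\omega$, and let $\cT$ be the union of the cells that contain some $\Sigma(\epsilon)$. We write $|\cdot|$ for Lebesgue measure.

\begin{claim}\label{clm:many-sums}
There is $\eta\asymp V^{2/3}$ such that $|\cT|\geq\ee^{t-\eta}$ with probability $1-O(\exp(-V^{2/3}))$.
\end{claim}

\begin{proof}[Proof of the claim]
By Stirling's formula, each complete block has $\exp(hb+O(\log b))$ admissible patterns. There are $O(\sqrt V)$ blocks. So \eqref{eq:length} gives
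\[
\#\cF=\exp\bigl(t+K+O(V^{2/3})\bigr).
\]
Let $\epsilon,\epsilon'$ be independent and uniform in $\cF$. They agree in the last $i$ positions with probability at most $\exp(-hi+O(V^{2/3}))$. We estimate the probability that $|\Sigma(\epsilon)-\Sigma(\epsilon')|\leq\omega$, averaging also over the new primes.

Suppose that the last disagreement is at a new prime of level $s$. Then the vectors agree in the last $t-s+O(V^{2/3})$ positions. Applying \eqref{eq:smooth} to that prime, and using $h>1$, we see that these cases contribute at most
\[
\sum_{\tau_1<s\leq t}\omega\exp\bigl(-s-h(t-s)+O(V^{2/3})\bigr)
\leq\omega\exp\bigl(-t+O(V^{2/3})\bigr).
\]
If the vectors agree at all new primes, then each $\epsilon$ admits at most $\mu(S)$ choices of $\epsilon'$. These cases contribute at most $\mu(S)/\#\cF$, which satisfies the same bound.

By Markov's inequality, outside the stated exceptional event, two random sums fall in the same cell with probability at most $\omega\ee^{-t+\eta}$. By the Cauchy--Schwarz inequality, at least $\ee^{t-\eta}/\omega$ cells are occupied.
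\end{proof}

Fix such a set $\cT$. It lies within $O(V\ee^t)$ of the origin. For $i\geq0$, let $\cT_i$ be the union of the translates of $\cT$ by the signed sums of the new primes with level in $(t,t+i]$. Put $\nu=V^{-1/6}$. Call $i$ \emph{good} if
\[
|\cT_i|\geq\nu\ee^{t+i}\qquad\text{and}\qquad
\cT_i\subseteq[-\ee^{t+i}/\nu,\ \ee^{t+i}/\nu].
\]

\begin{claim}\label{clm:good}
Every integer $i\geq25\eta$ is good with probability $1-O(\nu^{1/10})$.
\end{claim}

\begin{proof}[Proof of the claim]
The mean of $\sup_{z\in\cT_i}|z|$ is $O(\ee^{t+i})$, so the second condition fails with probability $O(\nu)$.

Let $k(s)$ be the number of new primes with level in $(s,t+i]$, and condition on all these numbers. Let $f$ be the sum of the indicator functions of the $3^{k(t)}$ translates. Then
\[
\frac1{|\cT_i|}\leq\frac{\int f^2}{(3^{k(t)}|\cT|)^2}.
\]
The set $\cT$ consists of $|\cT|/\omega$ cells. So \eqref{eq:smooth} shows that, for a new prime $p$ of level $s$, any $z\in\R$ and $c\in\{\pm1,\pm2\}$,
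\[
\E\,|\cT\cap(\cT+z+c\log p)|\ll|\cT|^2\ee^{-s}.
\]
Expand $f^2$ and group the pairs of sign vectors by the level of their last disagreement. The conditional mean of $\ee^{t+i}/|\cT_i|$ is then
\[
\ll\ee^{\eta+i}3^{-k(t)}+\sum_{t<s\leq t+i}\ee^{t+i-s}3^{-k(s)}.
\]

The variable $k(s)$ is Poisson with mean $t+i-s+O(1)$, and
\[
\tfrac1{10}+3^{-1/10}-1<-0.004.
\]
Take powers $1/10$, use Jensen's inequality and subadditivity, and average over the numbers $k(s)$. This gives
\[
\E\Bigl(\frac{\ee^{t+i}}{|\cT_i|}\Bigr)^{1/10}
\ll\ee^{\eta/10-0.004i}+\sum_{j\geq0}\ee^{-0.004j}\ll1.
\]
Markov's inequality completes the proof of the claim.
\end{proof}

Put $L=\lceil\log(1/\nu)\rceil+3$, $J=\lceil\nu^{-3}\rceil$ and $i_j=\lceil25\eta\rceil+jL$. For $0\leq j<J$, say that trial $j$ \emph{succeeds} if there are two new primes $p,q$ of level $s=t+i_{j+1}$ with
\[
\log p-\log q\in\cT_{i_j}.
\]
Condition on all levels up to $t+i_j$, and suppose that $i_j$ is good. Then $\cT_{i_j}\subseteq[-\ee^{s-3},\ee^{s-3}]$. This set is a union of intervals of length $\omega$, and a maximal disjoint family of them covers at least a third of its measure.

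With probability $\gg1$, level $s$ has exactly two primes $p,q$, and $\log q\in[0.5\ee^s,0.9\ee^s]$. In that case $\log q+\cT_{i_j}\subseteq(\ee^{s-1},\ee^s]$. By \eqref{eq:PNT}, the trial succeeds with conditional probability at least $c\nu^2$, where $c>0$ is absolute.

By Claim~\ref{clm:good} and Markov's inequality, at least half of the $i_j$ with $j<J$ are good, except with probability $O(\nu^{1/10})$. The probability that this happens and every trial fails is at most $(1-c\nu^2)^{J/2}$, by successive conditioning. Hence some trial succeeds with probability $1-O(V^{-1/60})$.

Put $\tau'=t+i_J=t+O(V^{2/3})$. Every point of $\cT$ is within $\omega$ of some $\Sigma(\epsilon)$. A successful trial therefore gives an $\omega$-relation $R$, consisting of the support of some $\epsilon\in\cF$ and some primes with level in $(t,\tau']$.

Let $S_1$ be the set of listed primes at which $\epsilon$ vanishes. By the block structure and the condition on the numbers of new primes,
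\[
\#S_1=\rho a+O(V^{2/3}),\qquad N_{S_1}(r)\leq\rho r+O(V^{2/3})\quad(r\geq0).
\]
Since $\rho<0.4$, deleting $O(V^{2/3})$ primes gives a thin set $S'$. Now \eqref{eq:new-deficiency} follows from \eqref{eq:length}.
\end{proof}

\subsection{Iteration from a seed}

The proposition can be applied repeatedly, starting from any packing that leaves a thin set unused.

\begin{definition}
A \emph{seed} of length $l\geq0$ at level $\tau$ consists of a packing of length $l$ in $\A_{\leq\tau}$ and a thin set $S\subseteq\A_{\leq\tau}$ disjoint from it. Its \emph{deficiency} is $\tau+K-\#S$.
\end{definition}

\begin{corollary}\label{cor:iteration}
Let $\tau$ be a stopping time for the filtration generated by the sets $\A_{\leq t}$. On $\{\tau<\infty\}$, suppose that a seed at level $\tau$ is chosen as a function of $\tau$ and $\A_{\leq\tau}$. Suppose that its deficiency $V$ is at least a large deterministic number $X$.

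Outside an event of probability $O(X^{-1/60})$, the following holds whenever $\tau<\infty$ and $X\geq V^*$. For every $i\geq1$, the packing extends by $i$ relations whose values sum to at most $\delta$ and whose levels $t$ satisfy
\[
t+K\leq\bigl(1+O(X^{-1/3})\bigr)\frac{\Lambda^{i-1}V}{\beta_2}.
\]
\end{corollary}

\begin{proof}
Given a seed of deficiency $V^{(j)}$, starting with $V^{(0)}=V$, stop if its thin set has multiplicity greater than $\exp(\sqrt{V^{(j)}})$. Otherwise apply Proposition~\ref{prop:extension} with both values of $\rho$. This is legitimate because the primes above the current level are independent of the seed.

By \eqref{eq:ratios}, the application with $\rho=1/\ee$ gives the next seed, whose deficiency is
\[
V^{(j+1)}=\Lambda V^{(j)}\bigl(1+O((V^{(j)})^{-1/3})\bigr).
\]
Thus $V^{(j)}=(1+O(X^{-1/3}))\Lambda^jV$. The probabilities of failure sum to $O(X^{-1/60})$. The level of a seed is at most twice its deficiency, so Lemma~\ref{lem:thin} shows that we never stop if $X\geq V^*$.

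For a given $i$, take the first $i-1$ relations obtained with $\rho=1/\ee$, followed by the relation obtained with $\rho=1/3$ at the next step. The bound on the levels follows from \eqref{eq:ratios}. The values sum to at most $\delta\sum_j1/V^{(j)}\leq\delta$.
\end{proof}

\section{The limit in the random model}\label{sec:limit}

In this section $\delta=\log2$. Let $T_m$ be the least $t$ for which $\A_{\leq t}$ contains a packing of length $m$. Let $\Phi_l^*$ be the least value of $\Phi_l$ over all packings of length $l$ in $\A$. We now show that the lower bound of Section~\ref{sec:entropy} and the construction of Section~\ref{sec:construction} give the same constant.

\begin{theorem}\label{thm:model}
Almost surely, the limits
\[
\phi=\lim_{l\to\infty}\frac{\Phi_l^*}{\Lambda^l},\qquad
W=\lim_{m\to\infty}\frac{T_m}{\Lambda^m}
\]
exist in $(0,\infty)$ and satisfy $W=\phi/(\beta_2\theta\Lambda^2)$. The variable $W$ has unbounded support.
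\end{theorem}

\begin{proof}
Almost surely, $\cG_Z$ holds for some $Z$. In the two claims below, implied constants may depend on $\A$.

\begin{claim}\label{clm:phi}
Almost surely, $\phi$ exists in $(0,\infty)$ and $\liminf T_m/\Lambda^m\geq\phi/(\beta_2\theta\Lambda^2)$.
\end{claim}

\begin{proof}[Proof of the claim]
Apply Corollary~\ref{cor:iteration} to the empty packing and $S=\varnothing$, at a deterministic level $\tau$. Letting $\tau\to\infty$, we see that $T_m\ll\Lambda^m$ almost surely. Applying \eqref{eq:c} to a packing that attains $T_m$ gives
\begin{equation}\label{eq:Tm-lower}
\beta_2T_m\geq\Phi_{m-2}^*/\theta-o(\Lambda^m).
\end{equation}
Together with Lemma~\ref{lem:growth}(ii), this shows that $\Phi_l^*\asymp\Lambda^l$.

For $l\geq i$, apply Lemma~\ref{lem:growth}(i) to a packing that attains $\Phi_l^*$. Its first $i$ relations have $\Phi_i\geq\Phi_i^*\gg\Lambda^i$. So, uniformly for $l\geq i$,
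\[
\frac{\Phi_l^*}{\Lambda^l}\geq(1-o(1))\frac{\Phi_i^*}{\Lambda^i}\qquad(i\to\infty).
\]
Hence the limit $\phi$ exists. The last assertion follows from \eqref{eq:Tm-lower}.
\end{proof}

\begin{claim}\label{clm:seed}
Almost surely, there are seeds of length $l$ with deficiency at most $(\phi+o(1))\Lambda^{l-1}/\theta$ as $l\to\infty$.
\end{claim}

\begin{proof}[Proof of the claim]
Take a packing that attains $\Phi_l^*$. It satisfies $\Phi_{l-1}\geq\Phi_{l-1}^*$. By Claim~\ref{clm:phi} and \eqref{eq:recursions},
\[
V_l=\Phi_l-\Phi_{l-1}\leq(\phi+o(1))\frac{\Lambda^{l-1}}\theta,\qquad
D_l=\theta(\Phi_l-\Lambda\Phi_{l-1})\leq o(\Lambda^l).
\]
By \eqref{eq:level-bound}, $t_l\ll\Lambda^l$, so the error $E$ in Proposition~\ref{prop:entropy} is $o(\Lambda^l)$.

Let $S$ be the set of unused primes in $\A_{\leq t_l}$. Then \eqref{eq:d} and (R1) give $N_S(r)\leq0.4r+o(\Lambda^l)$ for all $r$. Deleting $o(\Lambda^l)$ primes makes $S$ thin. By \eqref{eq:regular}, the resulting seed at level $t_l$ has deficiency
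\[
t_l+K-\bigl(N_\A(t_l)-U_l\bigr)+o(\Lambda^l)=V_l+o(\Lambda^l).\qedhere
\]
\end{proof}

The extremal packing depends on all of $\A$, so we cannot apply Corollary~\ref{cor:iteration} to it directly. Instead, fix a rational $w>0$. Consider the first level at which there is a seed of length $l$ with deficiency at most $w\Lambda^l$. This is a stopping time.

Choose such a seed by a fixed rule. Keeping its packing and its thin set, raise its level until the deficiency lies in $(w\Lambda^l-1,w\Lambda^l]$. The new level is again a stopping time. Corollary~\ref{cor:iteration} applies, with an exceptional probability $O_w(\Lambda^{-l/60})$ that is summable in $l$.

By the Borel--Cantelli lemma, the following therefore holds almost surely for every rational $w>0$. If such seeds exist for all large $l$, then
\[
\limsup_{m\to\infty}\frac{T_m}{\Lambda^m}\leq\frac w{\beta_2\Lambda}.
\]
By Claim~\ref{clm:seed}, they do exist whenever $w>\phi/(\theta\Lambda)$. Combined with Claim~\ref{clm:phi}, this proves that $W$ exists and has the stated value.

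Finally, fix $Z$ with $\Pp(\cG_Z)\geq1/2$, and let $\tau$ be large. On $\cG_Z$, every packing in $\A_{>\tau}$ has $V_1\gg_Z\tau$, by \eqref{eq:level-bound}. Lemma~\ref{lem:growth}(i) then gives $\Phi_l\geq c_Z\tau\Lambda^l$, with $c_Z>0$. The event that all packings in $\A_{>\tau}$ satisfy this bound has probability at least $1/2$. It is independent of the event $\A_{\leq\tau}=\varnothing$, which has positive probability. Hence $\Pp(\phi\geq c_Z\tau)>0$ for all large $\tau$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Put $T'=\lfloor T-\log T\rfloor$. By \eqref{eq:kubilius}, we may couple $\nn$ and $\A$ so that, with probability $1-o(1)$, the prime factors of $\nn$ of level at most $T'$ are exactly the elements of $\A_{\leq T'}$. We work on this event. Every prime factor of $\nn$ has level at most $T+1$.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Let $W$ be as in Theorem~\ref{thm:model}, and let $0<\eps<1$. It suffices to show that, with probability $1-o(1)$, the implications
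\begin{equation}\label{eq:implications}
W\Lambda^m\leq(1-\eps)T
\quad\Longrightarrow\quad M(\nn)\geq m
\quad\Longrightarrow\quad W\Lambda^m\leq(1+\eps)T
\end{equation}
hold for every $m\geq1$.

By Theorem~\ref{thm:model}, the variable $\sup_m\bigl(T_m-(1+\eps/2)W\Lambda^m\bigr)$ is almost surely finite. So, with probability $1-o(1)$, the first condition in \eqref{eq:implications} gives $T_m\leq T'$. This proves the first implication.

For the second, fix $\eta>0$. Choose $Z$ so that $\cG_Z$ holds for $\nn$ with probability at least $1-\eta$ for large $x$. Then fix $l$, large in terms of $Z$, $\eps$ and $\eta$, such that
\[
\Phi_l^*\geq(1-\eps/4)\phi\Lambda^l
\]
with probability at least $1-\eta$. With probability $1-o(1)$, we also have $\Phi_l^*\leq\sqrt T$ and $W\Lambda^{l+1}\leq T$. Suppose that all these events occur. We may then assume that $m\geq l+2$.

Take a packing of length $m$ among the prime factors of $\nn$. If $t_l\leq T'$, its first $l$ relations lie in $\A$, so $\Phi_l\geq\Phi_l^*$. If $t_l>T'$, then \eqref{eq:level-bound} gives $\Phi_l\gg_ZT$, and the same inequality holds for large $x$. By both parts of Lemma~\ref{lem:growth} and the choice of $l$,
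\[
\Phi_{m-2}\geq(1-\eps/4)^2\phi\Lambda^{m-2}.
\]
By (R1) and Lemma~\ref{lem:growth}(ii), we have $\Lambda^m\ll_Z\Phi_m\ll_ZmT$. Thus $m\ll_Z\log T$, and the error $E$ in \eqref{eq:c} is $o(T)$. That inequality now gives
\[
(1-\eps/4)^2W\Lambda^m\leq(1+o(1))T.
\]
Since $(1-\eps/4)^{-2}<1+\eps$ and $\eta$ is arbitrary, the second implication follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $W>0$ almost surely, Theorem~\ref{thm:law} shows that $M(\nn)-\log T/\log\Lambda$ is bounded above in probability.

For the lower bound, fix $\eta>0$. Apply Corollary~\ref{cor:iteration} to the empty seed at a fixed level $\tau$ that is large in terms of $\eta$. With probability at least $1-\eta-o(1)$, we have $H(\nn)\geq m$ for every $m$ such that
\[
2\Lambda^{m-1}(\tau+K)/\beta_2\leq T'.
\]
Hence $H(\nn)\geq\log T/\log\Lambda-O_\eta(1)$ with this probability. The theorem follows, because $\log\log\log n=\log T+o(1)$ for $\sqrt x\leq n\leq x$.
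\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrinking}]
Write $Y=\Lambda^{m-1}K$.

For (i), apply Corollary~\ref{cor:iteration} to the empty seed at level $0$, whose deficiency is $K\to\infty$. With probability $1-o(1)$, the set $\A$ contains $m$ disjoint relations whose values sum to at most $\delta$ and whose levels $t$ satisfy
\[
\beta_2(t+K)\leq(1+o(1))Y.
\]
The hypothesis of (i) and $K\leq T$ then give $t\leq T'$ for large $x$. Thus $H(\nn;\delta)\geq m$.

For (ii), fix $Z$, and suppose that $\cG_Z$ holds for $\nn$ and that $M(\nn;\delta)\geq m$. We have $\Phi_{-1}=\theta K$ and $\Phi_0=\Lambda\theta K\to\infty$. So Lemma~\ref{lem:growth}(i), with $i=0$, gives
\[
\Phi_{m-2}\geq(1-o(1))\theta Y.
\]
The hypothesis of (ii) gives $T\ll Y$. The error in \eqref{eq:c} is therefore $O_Z(m^2+mY^{2/3})$, which is $o(Y)$ uniformly in $m$. Hence
\[
\beta_2(T+1+K)\geq(1-o(1))Y,
\]
contradicting the hypothesis for large $x$. Thus $\Pp(M(\nn;\delta)\geq m)\leq1-\Pp(\cG_Z)$ for large $x$. Letting $Z\to\infty$ and using Lemma~\ref{lem:regular} and Proposition~\ref{prop:entropy} completes the proof.
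\end{proof}

\section*{Data availability}

This work is theoretical and uses no data.

\end{document}
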